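\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Localization of low Dirac modes]{Anderson localization of low Dirac modes in finite-temperature lattice gauge theory}
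\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson localization, staggered Dirac operator, Polyakov loop, deconfinement, Wegner estimate, multiscale analysis}
\subjclass[2020]{82B44, 81T25, 47B80}

\begin{abstract}
We study the staggered Dirac operator in $SU(N)$ lattice gauge theory at finite temperature, in $d\ge2$ space dimensions, with or without dynamical quarks. For fixed temporal extent and sufficiently weak coupling we prove Anderson localization below the lowest Matsubara frequency, up to an arbitrarily small margin. The spectrum there is almost surely dense pure point, the eigenmodes decay exponentially, and they are bound to the rare islands where the gauge field deviates from its ordered form. This proves, at weak coupling, the sea/islands picture of localization in the quark--gluon plasma. No mixing property of the gauge field is assumed.
\end{abstract}

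\maketitle

\section{Introduction}

Simulations of lattice QCD show that the Dirac operator changes its character at the deconfinement temperature. Below it the low-lying eigenmodes are extended. Above it they are localized in space, up to a mobility edge. The accepted explanation is the \emph{sea/islands picture}. At high temperature the Polyakov loop, that is, the holonomy of the gauge field around the time circle, is close to the identity on a ``sea'' of sites. There the antiperiodic boundary condition for fermions opens a gap. Rare ``islands'' with a different holonomy create states in this gap, and these states should be localized.

Two obstacles stand between this picture and a proof. First, the disorder is distributed by the Yang--Mills measure, for which decay of correlations at weak coupling is not known. The classical action does not even prefer one value of the Polyakov loop to another, so the sea is an effect of the second-order fluctuations. Second, the random variables are unitary matrices in the hopping terms. The operator is not monotone in any of them, and the usual proofs of the Wegner estimate do not apply.

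We overcome both obstacles at weak coupling. Let us describe the result in the case of main physical interest. Take the gauge group $SU(3)$ on $\ZZ_{N_t}\times\ZZ^3$ with $N_t$ even, the Wilson action at inverse coupling $\beta$, and at least one dynamical staggered quark field, massive or massless. At fixed $N_t$, large $\beta$ means high temperature. The free staggered operator has the gap $|E|<\sin(\pi/N_t)$, whose edge is the lattice version of the lowest Matsubara frequency. We show that for every $\e>0$ and all sufficiently large $\beta$, the interacting operator almost surely has dense pure point spectrum, with exponentially decaying eigenfunctions, in
\[
|E|\le\sin(\pi/N_t)-\e .
\]
We also prove dynamical localization in this interval. Section~\ref{s:results} contains the general statement, which includes the pure gauge theory.

\subsection*{History and earlier results}

\subsubsection*{Localization of Dirac modes}
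Numerical evidence for the phenomenon was given by Garc\'ia-Garc\'ia and Osborn \cite{GO} and by Kov\'acs and Pittler \cite{KP10,KP12}. The sea/islands picture is due to Bruckmann, Kov\'acs and Schierenberg \cite{BKS}. In \cite{GKP16} the staggered operator was rewritten as an Anderson Hamiltonian whose potential is determined by the Polyakov loops, and we use this point of view. The role of the temporal plaquettes was emphasized in \cite{BG}. See \cite{GK} for a review and \cite{GKP26} for recent simulations. All these works are numerical or heuristic. We know of no earlier proof for any gauge group or any range of parameters.

\subsubsection*{Rigorous results at finite temperature}
Borgs and Seiler \cite{BS} proved deconfinement at high temperature by infrared bounds. Tomboulis and Yaffe \cite{TY} treated $SU(2)$ by chessboard estimates and a Peierls argument, which is the closest precedent for Section~\ref{s:order}. The effective potential of the Polyakov loop was computed in perturbation theory by Gross, Pisarski and Yaffe \cite{GPY} and by Weiss \cite{W}. To make this computation rigorous we combine chessboard estimates with a Gaussian approximation, as Biskup, Chayes and Kivelson \cite{BCK} did for spin systems, and we use the axial gauge as in \cite{Ch}. The existence of an integrated density of states for a Dirac operator in a Wilson gauge field was studied in \cite{BK}.

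\subsubsection*{Non-monotone and correlated random Hamiltonians}
We use the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} in the variable-energy form of \cite{vDK89}. Its extension to Gibbs fields in \cite{vDK91} needs strong mixing. Localization for lattice operators with independent random magnetic fields was proved near the spectral edges in \cite{KNNN,EH}. For independent weak non-monotone disorder, \cite{BGV} obtains an initial length scale estimate from a second-order expansion, on boxes whose side is a small power of the inverse disorder strength, and a Combes--Thomas bound. Our initial estimate has the same structure, with a free energy in place of the lowest eigenvalue. The idea of obtaining a Wegner estimate within the induction, from analyticity of a Schur complement, is due to Bourgain \cite{Bo}. Our lower bound on its determinant is a form of Herman's leading coefficient argument \cite{He}.

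\subsection*{Innovations}
\begin{itemize}
\item We prove spectral and dynamical localization of the low Dirac modes under the actual Gibbs measure of the theory. The energy interval reaches arbitrarily close to the Matsubara frequency, and the required size of $\beta$ stays bounded as the quark masses tend to zero.
\item We turn the one-loop potential into a Peierls bound for the islands, for every $SU(N)$ and any number of staggered fields.
\item We prove a Wegner estimate by averaging over the eigenvalues of the Polyakov loops. When these are continued to infinity in the complex plane, the corresponding sites are deleted from the lattice. Deleting sites does not close the gap of the sea, so no regular gauge field has to be constructed inside an island.
\item Our multiscale analysis uses only the Peierls bound and a bound on one-link conditional densities. It treats all centre sectors at once.
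\end{itemize}

\section{Formulation of problem and main results}\label{s:results}

Fix $d\ge2$, $N\ge2$ and an even $N_t\ge2$, and let $G=SU(N)$. Points of $\ZZ_{N_t}\times\ZZ^d$ are written $n=(n_0,x)$ with $x=(n_1,\dots,n_d)$. We call $x$ a \emph{site}, say that $n$ lies \emph{over} $x$, and put $|x|=\max_{j\ge1}|n_j|$. A link $(n,\mu)$, $0\le\mu\le d$, joins $n$ to $n+e_\mu$. It is \emph{temporal} if $\mu=0$. A gauge field assigns a matrix $U_\mu(n)\in G$ to each link. The plaquette variables, the Wilson action and the Polyakov loops are
\begin{gather*}
U_p=U_\mu(n)U_\nu(n+e_\mu)U_\mu(n+e_\nu)^*U_\nu(n)^*,\qquad p=(n,\mu,\nu),\quad \mu<\nu,\\
S(U)=\sum_p\re\tr(1-U_p),\qquad P_x=U_0(0,x)U_0(1,x)\cdots U_0(N_t-1,x).
\end{gather*}
On $\CC^N$-valued functions with $\psi(n+N_te_0)=-\psi(n)$ we define unitary operators
\[
(\Gamma_\mu\psi)(n)=\eta_\mu(n)U_\mu(n)\psi(n+e_\mu),\qquad \eta_0=1,\quad \eta_j(n)=(-1)^{n_0+\dots+n_{j-1}} .
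\]
We study the self-adjoint operator
\begin{equation}\label{H}
H=H(U)=\frac1{2i}\sum_{\mu=0}^d(\Gamma_\mu-\Gamma_\mu^*).
\end{equation}
The staggered Dirac operator is $iH$. Note that $H$ anticommutes with $(-1)^{n_0+\dots+n_d}$.

We regard $H$ as a nearest-neighbour operator on $\ell^2(\ZZ^d;\CC^\varkappa)$, $\varkappa=NN_t$. Its hopping blocks have norm $1/2$. For $X\subset\ZZ^d$ let $\chi_X$ be the indicator of $X$, let $H_X$ be the restriction of $\chi_XH\chi_X$ to $\ell^2(X;\CC^\varkappa)$, and let $G_X(E)=(H_X-E)^{-1}$. If $E\in\sigma(H_X)$ we put $\|G_X(E)\|=\infty$.

Let $N_f\ge0$ be the number of dynamical staggered fields, with masses $m_1,\dots,m_{N_f}\in[0,\overline m]$. On the torus $\TT_\ell=\ZZ_{N_t}\times\ZZ_\ell^d$, $\ell$ even, we define $H$ with antiperiodic conditions in all directions and set
\begin{equation}\label{measure}
d\PP_\ell=\frac1Z\,e^{-\beta S(U)}\cD(U)\,dU,\qquad
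\cD=\prod_{f=1}^{N_f}\det(iH+m_f)=\prod_{f=1}^{N_f}\det(H^2+m_f^2)^{1/2}.
\end{equation}
Here $dU$ is the product of normalized Haar measures. The last identity holds because $H$ interchanges the even and the odd sublattice, which have equal size. A \emph{thermal state} $\PP$ is any weak limit point of $\PP_\ell$ as $\ell\to\infty$ through powers of $2$. Thermal states exist by compactness. We write $\EE$ for the expectation.

The possible ordered values of the Polyakov loop form the set
\[
\cZ=\{1\}\quad\text{if }N_f\ge1,\qquad \cZ=\{\zeta\in\CC:\zeta^N=1\}\quad\text{if }N_f=0,
\]
which we identify with a set of scalar matrices. Fix $\e\in(0,1)$ and put
\[
\Lambda(\zeta)=\sin\frac{\pi-|\arg\zeta|}{N_t},\qquad I_\zeta=\{E\in\RR:|E|\le\Lambda(\zeta)-\e\},\qquad
\delta=\frac{\e^2}{4d\varkappa},\qquad\gamma=\frac{\e}{8d},
\]
where $\arg\zeta\in(-\pi,\pi]$. We say that a site $x$ has \emph{label} $\zeta\in\cZ$ if, in operator norm,
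\[
\|P_x-\zeta\|\le\delta,\quad\text{and}\quad\|U_p-1\|\le\delta\ \text{ for every $p$ containing a temporal link over $x$.}
\]
A site has at most one label. Throughout, $C$ and $c$ denote positive constants depending only on $d,N,N_t,N_f,\overline m,\e$. The threshold $\beta_0$ depends only on these parameters too.

The first result is deterministic. It says that the sea has a gap, whatever its shape.

\begin{theorem}\label{th:gap}
Neighbouring sites cannot have different labels. If all sites of $X\subset\ZZ^d$ have label $\zeta$ and $E\in I_\zeta$, then $\dist(E,\sigma(H_X))\ge\e/2$ and
\[
\|\chi_xG_X(E)\chi_Y\|\le\frac4\e\,e^{-\gamma\dist(x,Y)},\qquad x\in X,\quad Y\subset X.
\]
\end{theorem}

The next result says that sites without a label are rare. For finite $Y\subset\ZZ^d$ let $\mathcal N(Y)$ be the least number of cubes of side at most $\beta$ which cover $Y$.

\begin{theorem}\label{th:order}
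There is $\beta_0$ such that for $\beta\ge\beta_0$, every thermal state and every finite $Y$,
\[
\PP(\text{no site of $Y$ has a label})\le\exp\big(-\beta^{1/30}\mathcal N(Y)\big).
\]
\end{theorem}

Our Wegner estimate is the following. We write $dU_W$ for the Haar measure on the temporal links over $W$. The operator $H_{X\setminus W}$ does not depend on these links.

\begin{theorem}\label{th:wegner}
Let $\emptyset\ne W\subsetneq X\subset\ZZ^d$ be finite sets, $|E|\le d+1$ and $M\ge1$. Fix all links except the temporal ones over $W$, and suppose that $\|G_{X\setminus W}(E)\|\le M$. Then
\[
\int\|G_X(E)\|^{1/(8\varkappa|W|)}\,dU_W\le C^{|W|}M .
\]
\end{theorem}

We can now state the main result.

\begin{theorem}\label{th:main}
There is $\beta_0$ such that for $\beta\ge\beta_0$ and every thermal state $\PP$, the following statements hold almost surely.
\begin{enumerate}
\item[(i)] There is a unique $\zeta=\zeta(U)\in\cZ$ such that the set $\cS$ of sites with label $\zeta$ has density at least $1-2/\beta$ in $\ZZ^d$.
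\item[(ii)] The spectrum of $H$ contains $[-1,1]$ and is pure point in $I_\zeta$.
\item[(iii)] Every normalized eigenfunction $\psi$ with eigenvalue in $I_\zeta$ satisfies
\[
|\psi(x)|\le C_\psi e^{-\gamma|x|/4}\qquad\text{and}\qquad|\psi(x)|\le\frac{8d}\e\,e^{-\gamma\dist(x,\ZZ^d\setminus\cS)}.
\]
\end{enumerate}
Moreover, with $\alpha=(32d)^{-2}$ and a constant $C_\beta$ independent of $x$,
\begin{equation}\label{dynloc}
\EE\,\sup_{t\in\RR}\big\|\chi_xe^{-itH}\mathbf 1_{I_{\zeta(U)}}(H)\chi_0\big\|\le C_\beta\,e^{-|x|^\alpha}.
\end{equation}
\end{theorem}

The set $\cS$ is the sea and its complement is the union of the islands. The second bound in (iii) says that the low modes live on the islands.

\begin{remark}[Scope]
The threshold $\beta_0$ depends on $N_t$. We do not treat the continuum limit or the vicinity of the transition, and we do not prove that the modes above $\Lambda(\zeta)$ are extended. Reflection positivity is used for integer $N_f$ only, so rooted determinants are not covered.
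\end{remark}

Section~\ref{s:examples} spells out the result for the usual models. Theorems~\ref{th:gap}, \ref{th:order} and \ref{th:wegner} are proved in Sections~\ref{s:gap}, \ref{s:order} and \ref{s:wegner}. Section~\ref{s:msa} combines them to prove Theorem~\ref{th:main}.

\section{Examples covered by the general model}\label{s:examples}

\subsection{Lattice QCD}
Let $N=3$, $d=3$ and $N_f\ge1$. Then $\zeta=1$, and Theorem~\ref{th:main} is the result described in the introduction. For small $\e$ the interval $I_1$ contains a neighbourhood of $E=0$. So in this regime the staggered operator has no second mobility edge at or near the origin.

\subsection{Pure gauge theory}
Let $N_f=0$. Multiplying the temporal links of one time slice by an element of $\cZ$ preserves $\PP$, so each value of $\zeta(U)$ has probability $1/N$. For $SU(3)$ the threshold is $\sin(\pi/N_t)$ in the real sector and $\sin(\pi/(3N_t))$ in the two complex sectors. For $SU(2)$ it is $\sin(\pi/N_t)$ if $\zeta=1$. If $\zeta=-1$ the sea has no gap and $I_\zeta$ is empty.

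\section{Deterministic lower bound and Combes--Thomas estimate}\label{s:gap}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Suppose that $x$ and $x+e_j$ have labels $\zeta$ and $\zeta'$. Moving the spatial link across the $N_t$ plaquettes between them gives $\|P_xU_j(0,x)-U_j(0,x)P_{x+e_j}\|\le N_t\delta$. Hence $|\zeta-\zeta'|\le(N_t+2)\delta<2\sin(\pi/N)$, and $\zeta=\zeta'$.

Write $H=H^{\rm t}+H^{\rm s}$, where $H^{\rm t}$ is the term $\mu=0$ in \eqref{H}. Both $\Gamma_0$ and $H^{\rm t}$ commute with $\chi_X$. Over a site $x$ the eigenvalues of $H^{\rm t}$ are
\begin{equation}\label{matsubara}
\sin\frac{(2l+1)\pi+\arg z}{N_t},\qquad l\in\ZZ_{N_t},\quad z\in\sigma(P_x).
\end{equation}
Since $N_t$ is even, their moduli are at least $\Lambda(z)$. The function $\Lambda$ is $1$-Lipschitz on the unit circle, and $\Lambda(\zeta)\ge\e$ because $I_\zeta\neq\emptyset$. Thus $(H^{\rm t}_X)^2\ge(\Lambda(\zeta)-\delta)^2$.

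As $\eta_j(n+e_0)=-\eta_j(n)$, we have
\[
\big((\Gamma_0\Gamma_j+\Gamma_j\Gamma_0)\psi\big)(n)=\eta_j(n)\big(U_j(n)U_0(n+e_j)-U_0(n)U_j(n+e_0)\big)\psi(n+e_0+e_j).
\]
So $\|\chi_X(\Gamma_0\Gamma_j+\Gamma_j\Gamma_0)\chi_X\|\le\delta$. Multiplying on both sides by $\Gamma_0^*$ and taking adjoints, we get the same bound when $\Gamma_0$, $\Gamma_j$ or both are replaced by their adjoints. Therefore $\|H^{\rm t}_XH^{\rm s}_X+H^{\rm s}_XH^{\rm t}_X\|\le d\delta$. Dropping $(H^{\rm s}_X)^2\ge0$, we obtain
\[
H_X^2\ge\Lambda(\zeta)^2-(d+2)\delta\ge(\Lambda(\zeta)-\e/2)^2 .
\]
This proves $\dist(E,\sigma(H_X))\ge\e/2$.

The decay follows by the argument of Combes and Thomas \cite{CT}. Let $\varphi(y)=\gamma\min\{|y-x|,\dist(x,Y)\}$. By the Schur test, $\|e^{-\varphi}H_Xe^{\varphi}-H_X\|\le d(e^\gamma-1)\le\e/4$. Hence $\|e^{-\varphi}G_X(E)e^\varphi\|\le4/\e$, which gives the stated bound.
\end{proof}

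\section{Ordering of the Polyakov loop}\label{s:order}

This section contains the proof of Theorem~\ref{th:order}. The event in that theorem is open and depends on finitely many links. It is therefore enough to prove the bound for $\PP_\ell$, with $\ell$ a large power of $2$.

\subsection{Reflection positivity}
Call a $\pm1$-valued function on the links of $\TT_\ell$ \emph{admissible} if its product around every plaquette and along every closed coordinate line is $-1$. The phases $\eta_\mu$, combined with the signs from the boundary conditions, form an admissible function. Two admissible functions differ by a $\pm1$-valued gauge transformation, so any of them may be used to compute $\cD$. In particular $\PP_\ell$ is translation invariant.

Fix $j\ge1$. Let $\vartheta$ be the reflection $n_j\mapsto1-n_j$, acting in the natural way on gauge fields, and let $\TT^+=\{1\le n_j\le\ell/2\}$. The next lemma is standard, cf.\ \cite{OS,SS}. We include the proof because the signs matter.

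\begin{lemma}\label{l:rp}
The measure $\PP_\ell$ is $\vartheta$-invariant, and $\int F(U)\overline{F(\vartheta U)}\,d\PP_\ell\ge0$ for every bounded gauge invariant function $F$ of the links inside $\TT^+$.
\end{lemma}

\begin{proof}
By continuity we may assume that all masses are positive. The links between $\TT^+$ and its complement form a forest, so by gauge invariance we may set them equal to $1$.

Choose the admissible function as follows. On links of direction $j$ it is $1$, except that it is $-1$ between $n_j=0$ and $n_j=1$. On the other links it is $(-1)^{n_j}$ times an admissible function of the remaining coordinates. The reflection then reverses the sign of each hopping term of $iH$ inside the two halves. Identify the complement of $\TT^+$ with $\TT^+$ by $\vartheta$. Then
\[
iH+m=\begin{pmatrix}T(U)&\frac12\Pi\\-\frac12\Pi&T(\vartheta U)^*\end{pmatrix},
\]
where $T(U)$ is the restriction of $iH+m$ to $\TT^+$, which is invertible, and $\Pi$ is the projection onto the layers $n_j=1$ and $n_j=\ell/2$. Put $V=\frac12\Pi T^{-1}\Pi$. The Schur complement formula gives
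\[
\det(iH+m)=\det T(U)\,\overline{\det T(\vartheta U)}\,\det\big(1+V(U)V(\vartheta U)^*\big).
\]
By the Cauchy--Binet formula the last factor is $\sum_{I,J}\det V_{IJ}(U)\,\overline{\det V_{IJ}(\vartheta U)}$, the sum being over all square submatrices. So $\cD$ is a sum of terms $f(U)\overline{f(\vartheta U)}$, with $f$ depending on the links inside $\TT^+$. Being real, it is also $\vartheta$-invariant.

A plaquette joining the two halves contributes a constant times $\exp\big(\beta\re\tr U_b(\vartheta U)_b^*\big)$, where $b$ is its link inside $\TT^+$. Expanding the exponential gives a series of terms of the same form. The remaining plaquettes give one such term. Finally, each such term, multiplied by $F(U)\overline{F(\vartheta U)}$, has Haar integral $|\int fF\,dU|^2\ge0$.
\end{proof}

\subsection{Setup for the Gaussian approximation}
Let $R$ be the largest power of $2$ not exceeding $\beta^{1/(20d)}$, and let $\rho=dR\beta^{-2/5}$. As $\beta\to\infty$,
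\begin{equation}\label{small}
\beta\rho^3\to0,\qquad R^2\rho\to0,\qquad\frac{R^{d+2}}{\beta\rho^2}\to0,\qquad\frac{\log\beta}R\to0 .
\end{equation}
The symbol $o(R^d)$ refers to this limit. It is uniform in $\ell$, the masses and the gauge field.

We partition space into $J=(\ell/R)^d$ \emph{blocks}, the translates of $Q=\{0,\dots,R-1\}^d$ by $R\ZZ^d$. A link or plaquette belongs to a block if all its vertices lie over that block. A block is \emph{rough} if one of its plaquettes has $\|U_p-1\|>\beta^{-2/5}$. It is \emph{defective} if it is rough or contains a site with $\dist(P_x,\cZ)>\delta$.

Being defective is a gauge invariant event, and it is invariant under the reflections of the block. By Lemma~\ref{l:rp}, products of indicators of such events obey the Cauchy--Schwarz inequality for every reflection between blocks. The chessboard estimate \cite[Section~4]{FILS} therefore gives, for any $r$ distinct blocks,
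\begin{equation}\label{chess}
\PP_\ell(\text{these $r$ blocks are defective})\le(Z'/Z)^{r/J}.
\end{equation}
Here $Z'$ is the integral of $e^{-\beta S}\cD$ over the fields for which all blocks are defective.

For a diagonal matrix $h\in G$ let $U^h$ be the constant field $U_0^h=h$, $U^h_j=1$. Suppose that $U_\mu(n)=e^{A_\mu(n)}U^h_\mu$, where $A_\mu(n)\in\mathfrak{su}(N)$ has Hilbert--Schmidt norm $|A_\mu(n)|\le C\rho$. Then $U_p=1+F_p+O(\rho^2)$, where
\[
F_p=\nabla_\mu A_\nu-\nabla_\nu A_\mu,\qquad(\nabla_\mu A)(n)=U^h_\mu A(n+e_\mu)(U^h_\mu)^*-A(n).
\]
Consequently
\begin{equation}\label{taylor}
\re\tr(1-U_p)=\tfrac12|U_p-1|^2=\tfrac12|F_p|^2+O(\rho^3).
\end{equation}
In these coordinates the Haar measure of a link is $c_G(1+O(\rho))\,dA$. We put $v=c_G(2\pi/\beta)^{(N^2-1)/2}$.

We shall use the following consequence of the Schur complement formula. If a Hermitian matrix $T$ has spectrum in $[a,b]\subset(0,\infty)$ and $T'$ is a principal submatrix of codimension $r$, then
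\begin{equation}\label{minor}
a^r\le\det T/\det T'\le b^r .
\end{equation}

\subsection{Determinants in a constant field}
Let $M_h$ be the operator of the quadratic form $\sum_p|F_p|^2$ on fields $A$ with $A_d=0$ and $A(n+Re_j)=-A(n)$ for $1\le j\le d$. The sum is over one period. Let $K_h$ be the operator $H(U^h)^2$ on the torus $\TT_R$. Put
\[
\Phi(h)=\prod_{f=1}^{N_f}\det(K_h+m_f^2)^{1/2},\qquad\Xi(h)=\Phi(h)\,(\det M_h)^{-1/2}.
\]
The next lemma is the lattice version of the computation in \cite{GPY,W}.

\begin{lemma}\label{l:oneloop}
The spectra of $M_h$ and $K_h$ lie in $[cR^{-2},C]$, the number $\Phi(h)$ depends only on the eigenvalues of $h^{N_t}$, and $\Xi(1)\ge e^{-CR^d}$. If $\dist(h^{N_t},\cZ)\ge\delta/2$, then $\Xi(h)\le e^{-cR^d}\,\Xi(1)$.
\end{lemma}

\begin{proof}
Let $h=\diag(h_1,\dots,h_N)$ and $z_a=h_a^{N_t}$. Both operators are diagonalized by the Fourier transform. The spatial momentum $k$ takes $R^d$ values, and its components are odd multiples of $\pi/R$. We use the identity
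\begin{equation}\label{product}
\prod_{l=0}^{r-1}\Big(2\cosh\omega-2\cos\frac{2\pi l+\phi}r\Big)=2\cosh r\omega-2\cos\phi .
\end{equation}

On the complexification of $\mathfrak{su}(N)$, conjugation by $h$ has the eigenvalues $\lambda=h_a/h_b$, $a\ne b$, and $N-1$ eigenvalues $\lambda=1$. For each of them and each $k_0\in\frac{2\pi}{N_t}\ZZ_{N_t}$ put $\xi_0=\lambda e^{ik_0}-1$ and $\xi_j=e^{ik_j}-1$. The corresponding part of the form is
\[
|\xi|^2|A|^2-\Big|\sum_{\mu<d}\overline{\xi_\mu}A_\mu\Big|^2,\qquad A=(A_0,\dots,A_{d-1})\in\CC^d,\quad|\xi|^2=\sum_{\mu=0}^d|\xi_\mu|^2 .
\]
Its eigenvalues are $|\xi|^2$, with multiplicity $d-1$, and $|\xi_d|^2$. They lie in $[cR^{-2},C]$, and the last one does not depend on $h$. Define $\omega_k>0$ by $2\cosh\omega_k-2=\sum_{j\ge1}|\xi_j|^2$. Then \eqref{product} with $r=N_t$ gives
\begin{equation}\label{gluon}
\frac{\det M_h}{\det M_1}=\prod_k\prod_{a\ne b}\Big(1+\frac{|z_a-z_b|^2}{2\cosh N_t\omega_k-2}\Big)^{d-1}.
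\end{equation}

In the field $U^h$ the terms of \eqref{H} anticommute. So the eigenvalues of $K_h$ are
\[
\sin^2\frac{(2l+1)\pi+\arg z_a}{N_t}+\sum_{j\ge1}\sin^2k_j,\qquad l\in\ZZ_{N_t}.
\]
They lie in $[cR^{-2},C]$ because $R$ is even. Also $K_1\ge\sin^2(\pi/N_t)$, which gives the bound on $\Xi(1)$. Define $\omega_{k,f}>0$ by $\sinh^2\omega_{k,f}=m_f^2+\sum_j\sin^2k_j$. Since $4\sin^2\theta+4\sinh^2\omega=2\cosh2\omega-2\cos2\theta$, formula \eqref{product} with $r=N_t/2$ gives
\begin{equation}\label{quark}
\frac{\Phi(h)}{\Phi(1)}=\prod_k\prod_f\prod_a\Big(1-\frac{|z_a-1|^2}{2\cosh N_t\omega_{k,f}+2}\Big).
\end{equation}

All factors in \eqref{gluon} are at least $1$, all factors in \eqref{quark} lie in $(0,1]$, and $\omega_k,\omega_{k,f}\le C$. Let $\dist(h^{N_t},\cZ)\ge\delta/2$. If $N_f\ge1$, then some $|z_a-1|\ge\delta/2$, and \eqref{quark} is at most $e^{-cR^d}$. If $N_f=0$, then $\cZ$ consists of all scalar matrices in $G$. By compactness some $|z_a-z_b|\ge c$, and \eqref{gluon} is at least $e^{cR^d}$.
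\end{proof}

\subsection{Estimates on the partition functions}

\begin{lemma}\label{l:Z}
With the supremum taken over diagonal $h$ with $\dist(h^{N_t},\cZ)\ge\delta/2$,
\begin{align}
Z^{1/J}&\ge e^{o(R^d)}\,v^{dN_tR^d}\,\Xi(1),\label{lower}\\
(Z')^{1/J}&\le e^{CR^d-\beta^{1/5}/2}+e^{o(R^d)}\,v^{dN_tR^d}\,\sup_h\Xi(h).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Call a link of $Q$ \emph{inner} if its direction is not $d$ and both its ends lie over $\{1,\dots,R-2\}^d$. There are $dN_tR^d-O(R^{d-1})$ inner links, and every plaquette containing one of them belongs to $Q$. Let $M_h^\circ$ be the principal submatrix of $M_h$ on the inner links. By \eqref{minor}, $\det M_h^\circ=e^{o(R^d)}\det M_h$. Note also that $\beta^{O(R^{d-1})}=e^{o(R^d)}$ by \eqref{small}.

\emph{Lower bound.} The links of direction $d$ that belong to blocks form a forest, and we set them equal to $1$. Write $U=e^A$ on the other links. Restrict the integration to $|A|\le\rho$ on the inner links of all blocks, and to $|A|\le\rho^2$ on the remaining links. There are $O(R^{d-1})$ remaining links per block, and each contributes a Haar volume at least $\beta^{-C}$.

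By \eqref{taylor}, $\beta S$ equals the sum over the blocks of $\frac\beta2\langle A,M_1^\circ A\rangle$, up to $J\cdot o(R^d)$. Since $M_1^\circ\ge cR^{-2}$, the Gaussian measure of one block gives $\sum_b|A_b|^2$ a mean of at most $CR^{d+2}/\beta$. By \eqref{small} and Markov's inequality, the restriction $|A|\le\rho$ retains at least half of its mass. So the integral of $e^{-\beta S}$ is at least $e^{o(R^d)}v^{dN_tR^d}(\det M_1)^{-1/2}$ per block.

All links are within $\rho$ of $1$, and $H(U^1)^2\ge\sin^2(\pi/N_t)$. Hence
\[
H(U)^2+m_f^2\ge(1-C\rho)\big(H(U^1)^2+m_f^2\big).
\]
The operator $H(U^1)^2$ on $\TT_\ell$ and the direct sum of $J$ copies of $K_1$ have a common principal submatrix of codimension $O(JR^{d-1})$. By \eqref{minor}, $\cD^{1/J}\ge e^{o(R^d)}\Phi(1)$. This proves \eqref{lower}.

\emph{Upper bound: gauge fixing.} Let $\cT$ be the set of links $(n,\mu)$ of $Q$ with $n_j=0$ for all $j>\mu$. It consists of the time circle over $x=0$ and a spanning tree in each time slice. Choose a diagonal $h\in G$ such that $h^{N_t}$ is conjugate to $P_0$. A gauge transformation depending only on $U|_{\cT}$ makes $U=U^h$ on $\cT$. For fixed $U|_\cT$ it preserves the Haar measure of the other links.

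For a link $(n,\mu)$ of $Q$ outside $\cT$, let $j>\mu$ be the largest index with $n_j\ne0$. Both links of direction $j$ in the plaquette $p=(n-e_j,\mu,j)$ belong to $\cT$. Therefore
\begin{equation}\label{axial}
\|U_\mu(n)-U_\mu(n-e_j)\|=\|U_p-1\| .
\end{equation}
After at most $dR$ such steps we reach $\cT$. Thus, if $Q$ is not rough, all its links are within $\rho$ of $U^h$, and $\|P_x-h^{N_t}\|\le N_t\rho$ for $x\in Q$. If $Q$ is defective but not rough, it follows that $\dist(h^{N_t},\cZ)\ge\delta/2$.

\emph{Upper bound: decoupling.} Fischer's inequality for positive semidefinite matrices bounds $\cD$ by the product over the blocks of
\[
\cD_Q=\prod_f\det\big((H^2)_Q+m_f^2\big)^{1/2},
\]
where $(H^2)_Q$ is the principal submatrix of $H^2$ over the block. Always $\cD_Q\le e^{CR^d}$. If $Q$ is not rough, then in the above gauge $(H^2)_Q-K_h$ is a sum of two Hermitian matrices. One has norm $O(\rho)$, and the other has norm $O(1)$ and rank $O(R^{d-1})$. Since $K_h\ge cR^{-2}$,
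\[
\cD_Q\le(1+CR^2\rho)^{CR^d}(CR^2)^{CR^{d-1}}\Phi(h)=e^{o(R^d)}\Phi(h).
\]
These bounds depend only on the links of $Q$. We now drop from $S$ the non-negative terms of the plaquettes that belong to no block. The resulting bound for $Z'$ is a product of $J$ equal integrals.

\emph{Upper bound: one block.} In a rough block $\beta S\ge\beta^{1/5}/2$, which gives the first term in \eqref{upper}. In the other case fix $U|_\cT$, apply \eqref{taylor}, and extend the integration to all $A$ vanishing on $\cT$. There are $dN_tR^d+O(R^{d-1})$ links of $Q$ outside $\cT$, so the result is at most
\[
e^{o(R^d)}\,v^{dN_tR^d}\,\Phi(h)\,(\det M_h')^{-1/2}.
\]
Here $M'_h$ is the operator of the form $\sum_{p\text{ in }Q}|F_p|^2$ on such $A$. The linear version of \eqref{axial} gives $\max_b|A_b|\le dR\max_p|F_p|$, so $cR^{-d-2}\le M_h'\le C$. Since $M_h^\circ$ is a principal submatrix of $M'_h$ of codimension $O(R^{d-1})$, \eqref{minor} gives $\det M'_h=e^{o(R^d)}\det M_h$. This proves \eqref{upper}.
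\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
By Lemmas~\ref{l:oneloop} and \ref{l:Z}, and since $R^d\le\beta^{1/20}$, for large $\beta$ we have
\[
(Z'/Z)^{1/J}\le e^{CR^d\log\beta-\beta^{1/5}/2}+e^{-cR^d+o(R^d)}\le e^{-cR^d/2}.
\]
Consider the $2^d$ partitions obtained by shifting the blocks by $0$ or $R/2$ in each direction. Estimate \eqref{chess} holds for each of them. For every $x\in Y$ choose a block of one of these partitions that contains $x$ and all its neighbours. If $x$ has no label, this block is defective. The chosen blocks cover $Y$, so at least $2^{-d}\mathcal N(Y)$ distinct ones belong to the same partition. Now apply \eqref{chess} and use $R^d\ge2^{-d}\beta^{1/20}$.
\end{proof}

\section{Wegner estimate}\label{s:wegner}

\begin{proof}[Proof of Theorem~\ref{th:wegner}]
We first describe the Haar measure on the temporal links over one site $x$. Let $g_l$, $l\in\ZZ_{N_t}$, be independent and Haar distributed in $G$. Let $h$ be an independent diagonal matrix in $G$ with density
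\[
\frac1{N!}\prod_{a<b}|h_a^{N_t}-h_b^{N_t}|^2\le C
\]
with respect to the Haar measure of the diagonal torus. Put $U_0(l,x)=g_lhg_{l+1}^{-1}$. The map $h\mapsto h^{N_t}$ preserves the Haar measure of the torus. So by Weyl's integration formula $P_x=g_0h^{N_t}g_0^{-1}$ is Haar distributed. Given $g_0$ and $h$, the first $N_t-1$ links are independent and Haar distributed. Hence all $N_t$ links are independent and Haar distributed.

We use this representation at each $x\in W$. At the cost of a factor $C^{|W|}$ we may take the matrices $h=h(x)$ uniformly distributed on the torus. Their joint law is then unchanged if all of them are multiplied by
\[
\diag(w,\dots,w,w^{1-N}),\qquad|w|=1 .
\]
It is thus enough to bound the average over $w$, with all $g_l(x)$ and $h(x)$ fixed.

Let $r=\varkappa|W|$. After the gauge transformation by $g_l(x)$, the operator $\Gamma_0$ over $x$ is the tensor product of the antiperiodic shift and a diagonal colour matrix. So there is an orthonormal basis, independent of $w$, in which $H^{\rm t}_W$ is diagonal with entries
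\[
\frac1{2i}\big(u_jw^{a_j}-\overline{u_j}\,w^{-a_j}\big),\qquad|u_j|=1,\quad a_j\in\{1,1-N\},\quad1\le j\le r .
\]
Here $a:=\sum_j|a_j|=2(N-1)N_t|W|\le2r$. Consider the Schur complement
\[
F(w)=H_W-E-\chi_WH\,G_{X\setminus W}(E)\,H\chi_W .
\]
It differs from $H^{\rm t}_W$ by a matrix independent of $w$. No $a_j$ vanishes, so the highest power of $w$ in $\det F(w)$ comes only from the product of the diagonal entries. Hence on the unit circle
\[
|\det F(w)|=2^{-r}\prod_{j=1}^{2a}|w-w_j|
\]
for some $w_j\in\CC$. On the circle we also have $\|F\|\le CM$ and $\|F^{-1}\|\le\|F\|^{r-1}/|\det F|$. The Schur complement formula gives
\[
\|G_X(E)\|\le M+(1+dM)^2\|F^{-1}\|\le CM^2\|F^{-1}\|\le(CM)^{2r}\prod_{j=1}^{2a}|w-w_j|^{-1}.
\]
Since $|e^{i\theta}-w_j|\ge|\sin(\theta-\arg w_j)|$, the average of $|w-w_j|^{-1/2}$ over the circle is at most $2$. There are at most $4r$ factors. By H\"older's inequality the average of $\|G_X(E)\|^{1/(8r)}$ is at most $2(CM)^{1/4}$, and the theorem follows.
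\end{proof}

The following lemma compares a thermal state with the Haar measure.

\begin{lemma}\label{l:onelink}
Let $\beta\ge1$, let $\PP$ be a thermal state and $b$ a link. For every Borel function $F\ge0$,
\begin{equation}\label{onelink}
\EE F\le e^{C\beta}\,\EE\int F\,dU_b .
\end{equation}
For each non-empty open $O\subset G$, the conditional probability of $U_b\in O$ given all other links is bounded below by a positive constant independent of $b$.
\end{lemma}

\begin{proof}
As a function of $U_b$, the weight $\cD$ is a non-negative polynomial of degree at most $2NN_f$ in the entries of $U_b$ and $\overline{U_b}$. The polynomials of this degree form a finite-dimensional space of real-analytic functions on the connected group $G$. On this space $\sup|q|$, $\int|q|$ and $\int\varphi|q|$ are equivalent norms, for any continuous $\varphi\ge0$ that is not identically zero. The oscillation of $\beta S$ in $U_b$ is at most $C\beta$.

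This proves \eqref{onelink} for $\PP_\ell$. It also proves $\int\varphi(U_b)F\,d\PP_\ell\ge c(\varphi,\beta)\int F\,d\PP_\ell$ for $F\ge0$ independent of $U_b$. For continuous local $F$ both inequalities pass to the limit. As inequalities between measures they then extend to Borel $F$. Choosing $\varphi\le1$ supported in $O$ gives the last claim.
\end{proof}

\section{Multiscale analysis}\label{s:msa}

\subsection{Scales and cells}
Let $L_0$ be the least odd integer with $L_0\ge\beta$. Let $\gamma_0=\gamma$, $\theta_0=1$ and
\[
L_{k+1}=L_k^{16d},\qquad\gamma_{k+1}=\gamma_k-2L_k^{-1/2},\qquad\theta_{k+1}=\theta_k-L_k^{-1},\qquad p_k=\exp\big(-L_k^{1/(32d)}\big).
\]
We take $\beta$ so large that $\gamma_k\ge3\gamma/4$ and $\theta_k\ge1-2/\beta>1/2$, and that the inequalities below which require large $L_k$ hold for all $k$. When $k$ is fixed we write
\[
L=L_k,\qquad s=L^{6d}.
\]
Note that $\sqrt{L_{k+1}}=L^{8d}$ and $p_{k+1}=e^{-\sqrt L}$.

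The \emph{$k$-cell} with index $a\in\ZZ^d$ is $B=\{x\in\ZZ^d:|x-La|<L/2\}$. A \emph{$k$-set} is a union of $k$-cells. Every $(k+1)$-cell is a $k$-set. Let $B^+$ be the concentric cube made of $3^d$ cells. Two $k$-cells $B_1,B_2$ are \emph{distant} if $B_1^+\cap B_2^+=\emptyset$. For a $k$-cell $B$ and $E\in\RR$ we make three definitions.
\begin{itemize}
\item $B$ has \emph{label} $\zeta$ if, in each cell of $B^+$, the proportion of sites with label $\zeta$ is at least $\theta_k$.
\item $B$ is \emph{$E$-regular} if for every $k$-set $X\subset B^+$ we have $E\notin\sigma(H_X)$ and
\[
\|\chi_xG_X(E)\chi_y\|\le\exp\big(\sqrt L-\gamma_k|x-y|\big),\qquad x,y\in X.
\]
\item $B$ is \emph{$E$-good} if it has a label $\zeta$ and, in case $E\in I_\zeta$, is $E$-regular. Otherwise it is \emph{$E$-bad}.
\end{itemize}
Since $\theta_k>1/2$, neighbouring cells cannot have different labels. The events below that quantify over $E$ are semialgebraic in finitely many links, and hence measurable.

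\subsection{Deterministic estimates}

\begin{lemma}\label{l:contract}
Let $B$ be an $E$-regular $k$-cell and $Y\supset B$ a $k$-set, possibly infinite. Let $\psi$ be any function on $Y$ and $f=(H_Y-E)\psi$. Then for $x\in B$,
\begin{equation}\label{contract}
|\psi(x)|\le e^{\sqrt L}\sum_{y\in Y\cap B^+}e^{-\gamma_k|x-y|}|f(y)|+\frac12\max_{\substack{u\in Y\\L<|u-x|\le2L}}e^{-\gamma_{k+1}|x-u|}|\psi(u)| .
\end{equation}
If $Y$ is finite and all its cells are $E$-regular, then $\|G_Y(E)\|\le e^L$.
\end{lemma}

\begin{proof}
With $X=Y\cap B^+$ we have $\chi_X\psi=G_X(E)(\chi_Xf-\chi_XH\chi_{Y\setminus X}\psi)$. The second term is a sum over at most $2d(3L)^{d-1}$ edges leaving $B^+$. The outer end $u$ of such an edge satisfies $L<|u-x|\le2L$. Its contribution at $x$ is at most
\[
\tfrac12e^{\sqrt L+1-\gamma_k|x-u|}|\psi(u)|\le\tfrac12e^{1-\sqrt L}e^{-\gamma_{k+1}|x-u|}|\psi(u)| .
\]
This gives \eqref{contract}. For the last claim apply \eqref{contract} to an eigenfunction of $H_Y$ with eigenvalue $\lambda$, at a point where its modulus is largest. We obtain $1\le2(3L)^de^{\sqrt L}|\lambda-E|$.
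\end{proof}

Let $B$ be a $(k+1)$-cell. We call it \emph{$E$-crowded} if $B^+$ contains more than $L$ $E$-bad $k$-cells. We call it \emph{$E$-resonant} if there are a $(k+1)$-set $X\subset B^+$ and a union $W\subset X$ of at most $L^d$ $k$-cells such that
\begin{equation}\label{resonant}
\|G_{X\setminus W}(E)\|\le e^L\qquad\text{and}\qquad\|G_X(E)\|>e^s .
\end{equation}
In this case $\emptyset\ne W\subsetneq X$ and $|W|\le L^{2d}$.

\begin{lemma}\label{l:step}
A $(k+1)$-cell $B$ that is not $E$-crowded has a label. If in addition it is not $E$-resonant, then it is $E$-good.
\end{lemma}

\begin{proof}
For $1\le j\le d$ let $A_j$ be the set of $j$-th coordinates of the indices of the $E$-bad $k$-cells in $B^+$. Let $W_0$ be the union of the cells with index in $A_1\times\dots\times A_d$. It has at most $L^d$ cells. Every other cell of $B^+$ lies in a slab $\{a_j=t\}$ with $t\notin A_j$, and such a slab contains no bad cell. Such slabs exist in every direction, each is connected, and slabs of different directions intersect. Since $d\ge2$, the cells of $B^+\setminus W_0$ form a connected set of good cells. They therefore have a common label $\zeta$. As $|W_0|/L_{k+1}^d\le1/L$, the cell $B$ has label $\zeta$.

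It remains to show that $B$ is $E$-regular if $E\in I_\zeta$ and $B$ is not $E$-resonant. Let $X\subset B^+$ be a $(k+1)$-set and $W=W_0\cap X$. All cells of $X\setminus W$ are $E$-regular. By Lemma~\ref{l:contract} the first inequality in \eqref{resonant} holds, and hence $\|G_X(E)\|\le e^s$.

Let $f$ be a unit vector supported at $y\in X$, and let $\psi=G_X(E)f$. For an integer $r\ge0$ let $\chi$ be the indicator of $\{|x-y|>r\}$. Then $\chi\psi=G_X(E)[H_X,\chi]\psi$. Since $d|X|^{1/2}\le e^s/2$, this gives
\begin{equation}\label{outward}
\max_{|x-y|>r}|\psi(x)|\le\tfrac12e^{2s}\max_{|u-y|\in\{r,r+1\}}|\psi(u)| .
\end{equation}
Put $t=\lceil2s/\gamma_{k+1}\rceil+1$ and
\[
\mathcal J=\bigcup_{x\in W}\big[\,|x-y|-t,\ |x-y|\,\big],\qquad\varphi(r)=\gamma_{k+1}\big(r-2\,|\mathcal J\cap[0,r]|\big).
\]
The length of $\mathcal J$ is at most $L^d(L+t)$. The function $\varphi$ has slope $-\gamma_{k+1}$ on $\mathcal J$ and slope $\gamma_{k+1}$ elsewhere. Let $\mathfrak m>0$ be the maximum of $e^{\varphi(|x-y|)}|\psi(x)|$ over $X$. Suppose that it is attained at $x$, and put $r=|x-y|$. There are three cases.

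If $x\notin W$, then \eqref{contract} gives $\mathfrak m\le e^{\sqrt L}+\mathfrak m/2$.

If $x\in W$ and $r<t$, then $\varphi(r)\le0$, and so $\mathfrak m\le e^s$.

If $x\in W$ and $r\ge t$, then $\varphi(r-t)\ge\varphi(r-t+1)\ge\varphi(r)+2s$. Inequality \eqref{outward} at radius $r-t$ gives $\mathfrak m\le\mathfrak m/2$, which is impossible.

Thus $\mathfrak m\le e^s$, and for all $x\in X$,
\[
|\psi(x)|\le\exp\big(s+2\gamma_{k+1}L^d(L+t)-\gamma_{k+1}|x-y|\big).
\]
The first two terms in the exponent add up to at most $7L^{7d}\le\sqrt{L_{k+1}}$. So $B$ is $E$-regular.
\end{proof}

\subsection{Probabilistic estimates}
Independence is not available, so the induction carries a bound for any number of cells.

\begin{lemma}\label{l:msa}
For every $k\ge0$ the following statements hold.
\begin{enumerate}
\item[(a)] A given $k$-cell has no label with probability at most $p_k$.
\item[(b)] For any $r\ge2$ pairwise distant $k$-cells, the probability that there is an $E$ for which all of them are $E$-bad is at most $p_k^r$.
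\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Initial scale.} Let $B$ be a $0$-cell. If all sites of $B^+$ have a label, then by Theorem~\ref{th:gap} the labels agree and $B$ is $E$-good for every $E$. Given $r\ge1$ distant cells, choose one site in each $B^+$. The resulting set $Y$ has $\mathcal N(Y)\ge2^{-d}r$, because a cube of side at most $\beta$ meets at most $2^d$ cells. By Theorem~\ref{th:order}, the probability that each $B^+$ contains a site without label is at most
\[
(3L_0)^{dr}\exp\big(-2^{-d}r\beta^{1/30}\big)\le p_0^r .
\]

Now assume the lemma for $k$, and consider $r\ge1$ pairwise distant $(k+1)$-cells.

\emph{Crowded cells.} Suppose that for some $E$ at least $r/2$ of them are $E$-crowded. Then the union of the cubes $B^+$ contains more than $rL/2$ $E$-bad $k$-cells. Distinct cells whose indices are congruent modulo $3$ are distant. So we can find $r'=\lceil3^{-d}rL/2\rceil$ pairwise distant $E$-bad $k$-cells. They are chosen among at most $rL_{k+1}^d$ cells. Since $r'\ge3r$, there are at most $(erL_{k+1}^d/r')^{r'}\le L_{k+1}^{dr'}$ choices. By (b), this event has probability at most
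\begin{equation}\label{crowded}
\big(L_{k+1}^dp_k\big)^{r'}\le e^{-r'}\le\tfrac12p_{k+1}^r .
\end{equation}
With $r=1$ and Lemma~\ref{l:step}, this proves (a) for $k+1$.

\emph{Resonant cells.} Let $r\ge2$. Suppose that all $r$ cells are $E$-bad and fewer than $r/2$ are $E$-crowded. By Lemma~\ref{l:step}, at least $q+1$ of them are $E$-resonant, where $q=\lfloor r/2\rfloor\ge r/3$. Let $(X_j,W_j)$, $0\le j\le q$, be corresponding pairs in \eqref{resonant}. Some eigenvalue $E_*$ of $H_{X_0}$ lies within $e^{-s}$ of $E$. Hence
\begin{equation}\label{joint}
\|G_{X_j\setminus W_j}(E_*)\|\le2e^L\quad\text{and}\quad\|G_{X_j}(E_*)\|\ge\tfrac12e^s,\qquad1\le j\le q .
\end{equation}

Fix the $q+1$ cells, the set $X_0$, the position of $E_*$ in the ordered list of eigenvalues of $H_{X_0}$, and the pairs $(X_j,W_j)$ for $j\ge1$. Apply \eqref{onelink} successively to all temporal links over $W_1\cup\dots\cup W_q$. This replaces them by independent Haar variables. The sets $X_j$ are disjoint. So $E_*$ and the operators $H_{X_j\setminus W_j}$ do not depend on these links, and $H_{X_j}$ depends only on those over $W_j$. By Theorem~\ref{th:wegner} and Markov's inequality, \eqref{joint} has probability at most
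\[
\prod_{j=1}^qe^{C\beta|W_j|}\,C^{|W_j|}\,2e^L\,\big(\tfrac12e^s\big)^{-1/(8\varkappa|W_j|)}\le\exp\big(q(CL^{2d+1}-cL^{4d})\big).
\]
Here we used $\beta\le L$. For each $j\ge1$ there are at most $2^{3^d}(L_{k+1}^d+1)^{L^d}\le e^{L^{2d}}$ pairs $(X_j,W_j)$. The other fixed data can be chosen in at most $C2^rL_{k+1}^d$ ways. The total probability is therefore at most
\[
C2^rL_{k+1}^d\,e^{-qL}\le\tfrac12p_{k+1}^r .
\]
Together with \eqref{crowded}, this proves (b) for $k+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $\mathcal B_k$ be the family of $k$-cells that meet $\{|x|\le9L_{k+1}\}$. It has at most $L_{k+1}^d$ members. Let $\Omega_k$ be the event that for every $j\ge k$ all cells of $\mathcal B_j$ have a label, and no two distant cells of $\mathcal B_j$ are $E$-bad for the same $E$. By Lemma~\ref{l:msa},
\begin{equation}\label{Omega}
1-\PP(\Omega_k)\le\sum_{j\ge k}2L_{j+1}^{2d}\,p_j\le p_k^{1/2}.
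\end{equation}
So almost surely $\Omega_k$ occurs for all large $k$.

\emph{The sea.} On $\Omega_k$ the cells of $\mathcal B_j$, $j\ge k$, have a common label $\zeta_j$. Both $\zeta_j$ and $\zeta_{j+1}$ are carried by more than half of the sites of the $(j+1)$-cell at the origin. Hence $\zeta_j=\zeta$ does not depend on $j$. The state $\PP$ is translation invariant, so by the ergodic theorem the sites with a given label almost surely have a density along centred cubes. For the label $\zeta$ this density is at least $\inf_j\theta_j\ge1-2/\beta$. This proves (i).

\emph{The spectrum.} Let $h=\diag(e^{i\pi/N_t},e^{-i\pi/N_t},1,\dots,1)$. One of the numbers \eqref{matsubara} vanishes for the field $U^h$. The computation in Lemma~\ref{l:oneloop} then shows that $\sigma(H(U^h)^2)\supset[0,d]$ on the infinite lattice. The spectrum of $H(U^h)$ is symmetric, so it contains $[-1,1]$.

Fix an integer $r\ge1$. By Lemma~\ref{l:onelink}, the event that all links over a given cube of side $r$ are within $1/r$ of $U^h$ has conditional probability bounded away from zero, given all other links. Almost surely, for every $r$, it therefore occurs for some translate of $\{1,\dots,r\}^d$ by a vector in $2\ZZ^d$. Such translations preserve the phases $\eta_\mu$. Translating finitely supported approximate eigenfunctions of $H(U^h)$ into these cubes shows that $[-1,1]\subset\sigma(H)$.

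\emph{Exponential decay.} We use the standard generalized eigenfunction expansion, see for instance \cite[Section~7]{K}: the spectral measure of $H$ is carried by the energies $E$ for which $H\psi=E\psi$ has a non-zero polynomially bounded solution. Let $\psi$ be such a solution with $E\in I_\zeta$, and let $\psi(x_0)\ne0$.

For large $k$ the $k$-cell at the origin contains $x_0$. If it is $E$-regular, then \eqref{contract} bounds $|\psi(x_0)|$ by $e^{-3\gamma L_k/4}$ times a polynomial in $L_k$. So this cell is $E$-bad for all large $k$. Consequently all cells of $\mathcal B_k$ distant from it are $E$-regular. These include all cells that meet $\{3L_k\le|u|\le9L_{k+1}\}$.

Let $6L_k\le|x|<6L_{k+1}$ with $k$ large. Then \eqref{contract} holds with $f=0$ at every point within distance $|x|/2$ of $x$. Iterate it, starting from $x$, until this ball is left. If that never happens, the factors $1/2$ give $\psi(x)=0$. In either case
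\[
|\psi(x)|\le e^{-3\gamma|x|/8}\max_{|u|\le2|x|}|\psi(u)| .
\]
This proves the first bound in (iii). In particular $\psi\in\ell^2$. So the spectral measure in $I_\zeta$ is carried by the countable set of eigenvalues, which completes the proof of (ii).

The second bound in (iii) is trivial for $x\notin\cS$. For $x\in\cS$ use
\[
\chi_\cS\psi=-G_\cS(E)\,\chi_\cS H\chi_{\ZZ^d\setminus\cS}\psi .
\]
The vector to which $G_\cS(E)$ is applied has norm at most $d$ and is supported on neighbours of $\ZZ^d\setminus\cS$. Theorem~\ref{th:gap} and $e^\gamma\le2$ give the claim.

\emph{Dynamical localization.} Let $\{\psi_j\}$ be an orthonormal basis of eigenfunctions in the range of $\mathbf 1_{I_\zeta}(H)$. The supremum in \eqref{dynloc} is at most $\sum_j|\psi_j(x)||\psi_j(0)|$. By the inequalities of Bessel and Cauchy--Schwarz, $\sum_j|\psi_j(u)||\psi_j(u')|\le\varkappa$ for all sites $u,u'$. This settles the case $|x|<3L_0$.

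Let $3L_k\le|x|<3L_{k+1}$. The $k$-cells of $0$ and $x$ are distant and belong to $\mathcal B_k$. On $\Omega_k$, for each $E\in I_\zeta$ one of them is $E$-regular. By \eqref{contract}, each $\psi_j$ then satisfies
\[
|\psi_j(y)|\le e^{-3\gamma L_k/4}\sum_{|u-y|\le2L_k}|\psi_j(u)|
\]
for $y=0$ or for $y=x$. Together with \eqref{Omega}, this bounds the left side of \eqref{dynloc} by
\[
2\varkappa(4L_k+1)^de^{-3\gamma L_k/4}+\varkappa\,p_k^{1/2}\le Cp_k^{1/2}.
\]
Since $L_k^{1/(32d)}\ge(|x|/3)^{2\alpha}$, estimate \eqref{dynloc} follows. \qed

\end{document}
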